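\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\CL}[1]{\tilde{L}^\infty_{#1}(B^s_{2,1})}

\begin{document}

\title[The Boltzmann equation in Chemin-Lerner spaces: a short proof]
{A short proof of global existence and decay for the Boltzmann equation in
velocity-weighted Chemin-Lerner type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Duan and Sakamoto constructed global mild solutions of the cutoff Boltzmann
equation near a Maxwellian in $\R^d$, with weighted supremum norm in velocity and
critical Besov regularity in space. We give a short, self-contained proof of
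their theorems, which treats hard and soft potentials together in every dimension
$d\ge2$. The macroscopic dissipation is obtained from a Fourier transform in time,
the decay from the unweighted energy inequality, and the supremum bound from one
use of Duhamel's formula. A contraction then gives the solution. For soft
potentials the argument also removes the assumption of integrability in $x$ and
lowers the velocity weight. In dimension one, which the original statement for
hard potentials includes, the asserted decay is false.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting of problem}
This paper concerns the Boltzmann equation
\[
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad
Q(F,G)=\iint B\,(F'_*G'-F_*G)\,d\omega dv_*,
\]
for $t\ge0$ and $x,v\in\R^d$. The integral is over $\Sp\times\R^d$, and
$G,F_*,G',F'_*$ denote values at $v$, $v_*$ and
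\[
v'=v-((v-v_*)\cdot\omega)\omega,\qquad v'_*=v_*+((v-v_*)\cdot\omega)\omega .
\]
With $\cos\theta=\omega\cdot(v-v_*)/|v-v_*|$, the kernel is
\[
B=|v-v_*|^\gamma b_0(\cos\theta),\qquad -d<\gamma\le1,\qquad
0\le b_0(\cos\theta)\le C|\cos\theta|,
\]
where $b_0$ does not vanish almost everywhere. As $\omega$ and $-\omega$ describe
the same collision, we may take $b_0$ even. The potential is called hard if
$\gamma\ge0$ and soft if $\gamma<0$.

Let $M=(2\pi)^{-d/2}e^{-|v|^2/2}$. The substitution $F=M+M^{1/2}f$ leads to the
Cauchy problem
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
in which $L=\nu-K$, $\nu(v)=\iint BM_*\,d\omega dv_*$, and
\begin{align}
Kf&=\iint BM_*^{1/2}\big((M'_*)^{1/2}f'+(M')^{1/2}f'_*-M^{1/2}f_*\big)
\,d\omega dv_*,\label{defK}\\
\Gamma(f,g)&=\iint BM_*^{1/2}(f'_*g'-f_*g)\,d\omega dv_*.\notag
\end{align}
Writing $\br v=(1+|v|^2)^{1/2}$, one has
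$\nu_0\br v^\gamma\le\nu(v)\le\nu_1\br v^\gamma$ with $\nu_0,\nu_1>0$.

\subsection{Main results}
A mild solution of \eqref{BE} is a measurable function satisfying
\begin{equation}\label{mild}
f(t,x,v)=e^{-\nu(v)t}f_0(x-tv,v)
+\int_0^te^{-\nu(v)(t-\tau)}(Kf+g)(\tau,x-(t-\tau)v,v)\,d\tau
\end{equation}
with $g=\Gamma(f,f)$. Put $\tn f_{\alpha,E}=\sup_{t\ge0}(1+t)^\alpha\|f(t)\|_E$
and $\|\cdot\|_{E\cap E'}=\|\cdot\|_E+\|\cdot\|_{E'}$. The spaces below are
defined in Section~\ref{S:pre}. We reprove the following two theorems of Duan and
Sakamoto \cite[Theorems 1.1 and 1.2]{DS}.

\begin{thm}\label{T:hard}
Let $d\ge2$, $0\le\gamma\le1$, $1\le q\le2$, $s\ge d/2$, $\beta>\gamma+d/2$, and
$\alpha=\frac d2(\frac1q-\frac12)$. For some $\varepsilon,C>0$, every $f_0$ with
$\|f_0\|_{\CL\beta\cap L^2_vL^q_x}\le\varepsilon$ gives rise to exactly one mild
solution of \eqref{BE} in $L^\infty(0,\infty;\CL\beta)$, and
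\[
\tn f_{\alpha,\CL\beta}\le C\|f_0\|_{\CL\beta\cap L^2_vL^q_x}.
\]
\end{thm}

\begin{thm}\label{T:soft}
Let $d\ge3$, $-d<\gamma<0$, $s\ge d/2$, $\sigma=d|\gamma|/4$, $\sigma_+>\sigma$,
and $\beta>\sigma_++d/2$. For some $\varepsilon,C>0$, every $f_0$ with
$\|f_0\|_{\CL{\beta+\sigma}\cap L^2_{\sigma_+}L^1_x}\le\varepsilon$ gives rise to
exactly one mild solution of \eqref{BE} in $L^\infty(0,\infty;\CL\beta)$, and
\[
\tn f_{d/4,\CL\beta}\le C\|f_0\|_{\CL{\beta+\sigma}\cap L^2_{\sigma_+}L^1_x}.
\]
\end{thm}

Both are contained in the next statement, which is the one we prove.

\begin{thm}\label{T:main}
Let $d\ge2$, $-d<\gamma\le1$, $1\le q\le2$, $s\ge d/2$, and
$2\beta>\max\{d,d+\gamma\}$. Set
\[
\alpha=\frac d2\Big(\frac1q-\frac12\Big),\qquad \kappa=\max\{-\gamma,0\},\qquad
m=\beta+\alpha\kappa .
\]
There are $\varepsilon,C>0$ such that, if
$\|f_0\|_{\CL m\cap L^2_vL^q_x}\le\varepsilon$, then \eqref{BE} has a global mild
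solution with
\begin{equation}\label{main}
\tn f_{\alpha,\CL\beta}\le C\|f_0\|_{\CL m\cap L^2_vL^q_x}.
\end{equation}
For each $T>0$ it is the only mild solution in
$L^\infty(0,T;L^\infty_\beta L^\infty_x)$.
\end{thm}

Indeed, $\CL\beta\subset L^\infty_\beta L^\infty_x$. In Theorem~\ref{T:hard} one
has $m=\beta$. In Theorem~\ref{T:soft} one has $q=1$, $\alpha=d/4$,
$m=\beta+\sigma$, and $\|f_0\|_{L^2_vL^1_x}\le\|f_0\|_{L^2_{\sigma_+}L^1_x}$.

\subsection{Remarks on the results}
First, the arXiv version of \cite{DS} states Theorem~\ref{T:hard} also for
$d=q=1$, with $\alpha=1/4$. That case is false. If $d=1$, then $v'=v_*$ and
$v'_*=v$, so that $L=0$ and $\Gamma(f,f)=0$. The unique solution is
$f_0(x-tv,v)$, whose norm in $\CL\beta$ is constant in time. Hence the decay fails
for every $f_0\ne0$. All other cases of the two theorems are proved here.

Second, the proof in \cite{DS} uses the spectral decomposition of the linearized
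semigroup for hard potentials. For soft potentials it uses a weighted
time-frequency Lyapunov functional from \cite{DYZ}, the kernel estimates and the
iterated Duhamel formula of \cite{DHWY}, and a separate local existence theory.
None of these is needed below. They are replaced by three observations.
\begin{enumerate}
\item After a Fourier transform in $(t,x)$, the transport operator multiplies the
macroscopic part, a polynomial times $M^{1/2}$, by another polynomial. Such a
product of nonzero factors cannot vanish. This yields the macroscopic dissipation
without any moment equations (Lemma~\ref{L:energy}).
\item The dissipation is weak only at low frequencies and, for soft potentials,
at large velocities. The energy at large velocities is a small multiple of the
supremum norm that we are estimating anyway, so it can be absorbed. No weighted
energy estimate is required (Lemma~\ref{L:decay}).
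\item The $L^2_x$ norm does not see the transport. One Duhamel step therefore
leads from $L^2_v$ to $L^\infty_v$, and a weight depending on $(t,v)$ makes this
step the same for all $\gamma$ (Theorem~\ref{T:lin}).
\end{enumerate}
Apart from standard Fourier and functional analysis, we use only the classical
identities for collision integrals and the description of the collision
invariants.

Third, for soft potentials Theorem~\ref{T:main} allows $d=2$, any $\beta>d/2$,
and any $q\in[1,2]$. When $q=2$, the only hypothesis is smallness in $\CL\beta$.
The reason is that we control the nonlinear term by the dissipation, and not only
by the decay of the solution. This also handles the case $d=q=2$ of
Theorem~\ref{T:hard}, where a convolution of decay rates would diverge
logarithmically.

\subsection{Known results}
The closest work is \cite{DS}, from which we take the problem and the function
spaces. It builds on the semigroup theory of Ukai and Ukai--Asano \cite{U,UA} and
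on the critical Besov theory of \cite{DLX,MS}; the use of a dissipation norm of
Chemin-Lerner type goes back to \cite{DLX}. The spectral approach has since been
extended to all soft potentials in $\R^3$, as described in the introductions of
\cite{CG,LWYZ}. Other recent results concern homogeneous critical spaces
\cite{LSX}, polynomial tails \cite{DLL}, and the optimal decay of the microscopic
part \cite{LWYZ}. They use spectral analysis, moment equations, or the iteration
of \cite{DHWY}. We know of no earlier proof of Theorems~\ref{T:hard} and
\ref{T:soft} that avoids these tools.

Several of our ingredients have a long history. Inequalities like that of
Lemma~\ref{L:energy} are known through compensating functions or macroscopic
equations \cite{Kaw,Guo04,D,St}. Our derivation is a form of the
Hautus test \cite{Hau}, which is related to the Shizuta--Kawashima condition
\cite{SK}; for hypocoercivity by space-time estimates see also \cite{AAMN}.
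Lemma~\ref{L:decay} combines Schonbek's Fourier splitting \cite{Sch} with the
time-velocity splitting of \cite{Caf,SG}, and it measures the low frequencies of
the data as in \cite{SS}. The passage from $L^2$ to $L^\infty$ comes from
\cite{U,UY,Guo10}, the splitting of $K$ for soft potentials from \cite{Guo03},
and time-dependent velocity weights appear in \cite{DYZ,LY}. What is contributed
here is the simplified form of these steps and the way they are combined.

\subsection{Organization and notation of the paper}
Section~\ref{S:pre} introduces the norms and gives elementary bounds for the
collision integrals. Section~\ref{S:lin} contains the linear estimate, and
Section~\ref{S:non} the bilinear estimate and the proof of Theorem~\ref{T:main}.
The classical coercivity of $L$ is proved in the Appendix, so that all our
kernels and dimensions are covered.

From now on the hypotheses of Theorem~\ref{T:main} are in force. Note that
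$\beta>1$, $0\le\alpha\le d/4$, and that $\br v^{-\beta}$ and
$\nu^{1/2}\br v^{-\beta}$ belong to $L^2$. Positive constants $c,C$ depend only
on the parameters of that theorem and on $b_0$; further dependence is shown by a
subscript. We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the inner product and
norm of $L^2_v$, $|h|_\nu=|\nu^{1/2}h|_2$, and $\|\cdot\|$ for the norm of
$L^2_{x,v}$. A hat denotes the unitary Fourier transform in $x$. Suprema in $v$
are essential suprema.

\section{Preliminaries}\label{S:pre}

The norm of $L^p_\beta L^q_x$ is the $L^p_v$ norm of
$\br v^\beta\|f(\cdot,v)\|_{L^q_x}$. Let $(\Delta_j)_{j\ge-1}$ be the
inhomogeneous Littlewood-Paley decomposition in $x$; see \cite[Chapter 2]{BCD}.
The symbol of $\Delta_j$ is supported in $|\xi|\le\frac83 2^j$, and for $j\ge0$
it vanishes on $|\xi|\le\frac34 2^j$. These operators are convolutions with
kernels bounded in $L^1$. The Chemin-Lerner type norm is
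\[
\|f\|_{\CL\beta}=\sum_{j\ge-1}2^{js}\|\Delta_jf\|_{L^\infty_\beta L^2_x}.
\]
Bernstein's inequality states that
$\|\Delta_ju\|_{L^\infty}\le C2^{jd/p}\|\Delta_ju\|_{L^p}$. It gives the embedding
$\CL\beta\subset L^\infty_\beta(L^2_x\cap L^\infty_x)$.

Fix $c_0>0$ with $\alpha c_0\le\nu_0/2$, and define
\[
w(t,v)=\br v^\beta\big(\br v^\kappa+c_0t\big)^\alpha,\qquad
\varpi(v,\eta)=\max\{1,\br v/\br\eta\}^m .
\]
Then $w(0,v)=\br v^m\le w(t,v)$ and
\begin{equation}\label{w1}
c(1+t)^\alpha\br v^\beta\le w(t,v)\le C(1+t)^\alpha\br v^m,\qquad
\partial_tw\le\tfrac12\nu w,
\end{equation}
the last because $\nu\ge\nu_0\br v^{-\kappa}$. Conservation of energy implies
$\br v\le\br{v'}\br{v'_*}$. Hence $\varpi(v,v')\le\br{v'_*}^m$ and
$\varpi(v,v'_*)\le\br{v'}^m$, and we have
\begin{equation}\label{w2}
w(t,v)\le\varpi(v,\eta)w(t,\eta),\qquad w(t,v)\le w(t,v')w(t,v'_*).
\end{equation}

Let $\Lambda$ be the Fourier multiplier with symbol
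$\Lambda(\xi)=\min\{1,|\xi|\}$. For functions of $(t,x,v)$ put
\[
[f]_T=\sup_{0\le t\le T}\|w(t)f(t)\|_{L^\infty_vL^2_x},\qquad
\{f\}=\sup_{t\ge0}\,(1+t)^\alpha\Big(\int_t^\infty\|f(\tau)\|^2d\tau\Big)^{1/2},
\]
and $[f]=\sup_T[f]_T$. Solutions, sources and data are measured by
\begin{align*}
\|f\|_X&=[f]+\{\nu^{1/2}\Lambda f\},\\
\|g\|_Y&=[\nu^{-1}g]+\{\nu^{-1/2}g\}+\tn{\nu^{-1/2}g}_{2\alpha,L^2_vL^1_x},\\
\|f_0\|_Z&=\|f_0\|_{L^\infty_mL^2_x}
+\sup_{0<r\le1/2}r^{-2\alpha}\|\one_{|\xi|\le r}\hat f_0\|.
\end{align*}

\begin{lem}\label{L:int}
One has
\begin{gather}
\int_{\R^d}|v-v_*|^\gamma\br{v_*}^{-2\beta}dv_*\le C\nu(v),\label{conv}\\
\iint BM_*^{1/2}\big(\br v^{-\beta}+\br{v'}^{-\beta}+\br{v'_*}^{-\beta}\big)
\,d\omega dv_*\le C\nu(v)\br v^{-1}\le C.\label{ang}
\end{gather}
\end{lem}

\begin{proof}
If $\gamma\ge0$, \eqref{conv} follows from $|v-v_*|\le\br v\br{v_*}$. If
$\gamma<0$, the region $|v-v_*|\ge\br v/2$ contributes at most $C\br v^\gamma$.
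On its complement $\br{v_*}\ge\br v/2$, and the contribution is at most
$C\br v^{\gamma+d-2\beta}$. This proves \eqref{conv}, and with it
$\iint BM_*^{1/2}d\omega dv_*\le C\nu$.

Let $\vartheta$ be the angle between $v$ and $\omega$. Since $v'-v$ is parallel
to $\omega$ and $v'_*\cdot\omega=v\cdot\omega$, we have
$|v'|\ge|v|\sin\vartheta$ and $|v'_*|\ge|v||\cos\vartheta|$. These bounds do not
involve $v_*$. As $b_0$ is bounded and $d\ge2$, the integral in \eqref{ang} is at
most
\[
C\nu(v)\int_0^\pi\big(\br{|v|\sin\vartheta}^{-\beta}
+\br{|v|\cos\vartheta}^{-\beta}\big)d\vartheta\le C\nu(v)\br v^{-1},
\]
where we used $\beta>1$. Finally $\nu\le C\br v$, because $\gamma\le1$.
\end{proof}

\begin{lem}\label{L:K}
The operator $K$ has an integral kernel $k(v,\eta)$, and
\begin{equation}\label{K1}
\int_{\R^d}|k|\,\varpi\,d\eta\le C\nu(v)\br v^{-1}\le C.
\end{equation}
Let $k_N$ equal $k$ where $|v|,|\eta|,|k|\le N$, and zero elsewhere. Then
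\begin{equation}\label{K2}
\lim_{N\to\infty}\ \sup_v\frac1{\nu(v)}\int_{\R^d}|k-k_N|\,\varpi\,d\eta=0.
\end{equation}
\end{lem}

\begin{proof}
With $z=v_*-v$, the vectors $v_*-v$, $v'-v$ and $v'_*-v$ are
\[
z,\qquad(z\cdot\omega)\omega,\qquad z-(z\cdot\omega)\omega .
\]
Consider the images of the finite measure $|z|^\gamma e^{-|z|^2/8}dzd\omega$
under these three maps. Each image is rotation invariant. Its radial part is
absolutely continuous, since the lengths are $|z|$, $|z||\cos\theta|$ and
$|z|\sin\theta$, and the angular factors are nonzero almost everywhere for
$d\ge2$. So the images have densities; call their sum $k_0\in L^1(\R^d)$. For
$|v|\le R$ we have $M_*^{1/2}\le C_Re^{-|z|^2/8}$. Therefore \eqref{defK} is
given by a kernel, and
\begin{equation}\label{K3}
|k(v,\eta)|\,\varpi(v,\eta)\le C_Rk_0(\eta-v)\qquad(|v|\le R).
\end{equation}

The products $(M'_*)^{1/2}\varpi(v,v')$, $(M')^{1/2}\varpi(v,v'_*)$ and
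$M^{1/2}\varpi(v,v_*)$ are bounded by $C\br{v'_*}^{-\beta}$, $C\br{v'}^{-\beta}$
and $C\br v^{-\beta}$, respectively. Thus \eqref{ang} gives \eqref{K1}. By
\eqref{K1}, the quotient in \eqref{K2} is at most $C/R$ for $|v|>R$. For
$|v|\le R\le N$, \eqref{K3} bounds it by $C_R$ times the integral of $k_0(y)$
over $\{|y|>N-R\}\cup\{k_0>N/C_R\}$. This tends to zero as $N\to\infty$, and
\eqref{K2} follows.
\end{proof}

The absolute continuity just proved also shows that $K$ and $\Gamma$ respect
equality almost everywhere. Let $P$ be the $L^2_v$-orthogonal projection onto
\[
\mathcal N=\operatorname{span}\{1,v_1,\dots,v_d,|v|^2\}M^{1/2},
\]
and put $h^\perp=h-Ph$. Then $LP=0$, and the conservation laws give
$P\Gamma(f,f)=0$. The following estimates are classical; see the Appendix.

\begin{lem}\label{L:coer}
If $|h|_\nu<\infty$, then $|\nu^{-1/2}Lh|_2\le C|h^\perp|_\nu$ and
$(Lh,h)\ge c|h^\perp|_\nu^2$.
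\end{lem}

\section{Solution for the linearized problem}\label{S:lin}

In this section $f_0$ and $g$ are given, with
\[
Pg=0,\qquad\mathcal I:=\|f_0\|_Z+\|g\|_Y<\infty,
\]
and we study the linear equation \eqref{mild}. Its terms containing $f_0$ and $g$
are bounded in $L^\infty_mL^2_x$, because
$\int_0^t\nu e^{-\nu(t-\tau)}d\tau\le1$. By \eqref{K1}, $K$ is a bounded operator
on that space. Picard iteration therefore gives a unique solution
$f=\mathcal S(f_0,g)$ with $[f]_T<\infty$ for every $T$. In particular $f$ and
$\nu^{1/2}f$ are square integrable on $(0,T)\times\R^{2d}$.

\begin{lem}\label{L:energy}
For almost every $\xi$, the functions $h=\hat f(\cdot,\xi,\cdot)$ and
$G=\hat g(\cdot,\xi,\cdot)$ satisfy, for all $0\le a\le b$,
\begin{equation}\label{E}
|h(b)|_2^2+\int_a^b\big(\Lambda(\xi)^2|Ph|_2^2+|h^\perp|_\nu^2\big)dt
\le C|h(a)|_2^2+C\int_a^b|\nu^{-1/2}G|_2^2\,dt .
\end{equation}
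\end{lem}

\begin{proof}
We take for $\hat f$ the representative given by the Fourier transform of
\eqref{mild}. For almost every $\xi$, we have $h(0)\in L^2_v$, the functions
$|h|_\nu$ and $|\nu^{-1/2}G|_2$ are locally square integrable in $t$, and for
almost every $v$ the function $h(\cdot,v)$ is absolutely continuous with
\begin{equation}\label{ode}
\partial_th+\ii(v\cdot\xi)h+Lh=G .
\end{equation}
Multiply by $\bar h$, take the real part and integrate. Since
$(G,h)=(G,h^\perp)$, Lemma~\ref{L:coer} and Young's inequality give
\begin{equation}\label{E0}
|h(b)|_2^2+c\int_a^b|h^\perp|_\nu^2dt
\le|h(a)|_2^2+C\int_a^b|\nu^{-1/2}G|_2^2\,dt .
\end{equation}

It remains to estimate $Ph$. For $\lambda\in\R$ let
$H=\int_a^be^{-\ii\lambda t}h\,dt$ and $\tilde G=\int_a^be^{-\ii\lambda t}G\,dt$,
and put
\[
\psi=(\lambda+v\cdot\xi)PH,\qquad\rho=|\lambda|+|\xi| .
\]
An integration by parts in \eqref{ode} yields
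\begin{equation}\label{res}
\ii\psi=-\ii(\lambda+v\cdot\xi)H^\perp-LH+\tilde G
+e^{-\ii\lambda a}h(a)-e^{-\ii\lambda b}h(b).
\end{equation}
A product of two nonzero polynomials is nonzero. By homogeneity and compactness
of the unit spheres of $\R^{1+d}$ and of $\mathcal N$, it follows that
$|\psi|_2\ge c\rho|PH|_2$. Moreover $\psi$ is $M^{1/2}$ times a polynomial of
degree at most three, and on this finite-dimensional space all polynomially
weighted $L^2$ norms are equivalent. Taking the inner product of \eqref{res} with
$\psi$ and using Lemma~\ref{L:coer}, we obtain
\[
c\rho|PH|_2\le|\psi|_2\le
C\big((1+\rho)|H^\perp|_\nu+|\nu^{-1/2}\tilde G|_2+|h(a)|_2+|h(b)|_2\big).
\]
Divide by $1+\rho$. As $\rho/(1+\rho)\ge\Lambda(\xi)/2$,
\[
\Lambda(\xi)|PH|_2\le C\Big(|H^\perp|_\nu+|\nu^{-1/2}\tilde G|_2
+\frac{|h(a)|_2+|h(b)|_2}{1+|\lambda|}\Big).
\]
We square and integrate in $\lambda$. Plancherel's theorem and \eqref{E0} then
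give \eqref{E}.
\end{proof}

Set $\mathcal D=\|\Lambda Pf\|^2+\|\nu^{1/2}f^\perp\|^2$. Integrating \eqref{E}
in $\xi$, we find
\begin{equation}\label{ED}
\|f(b)\|^2+\int_a^b\mathcal D\,dt\le C\|f(a)\|^2+C(1+a)^{-2\alpha}\mathcal I^2 .
\end{equation}

\begin{lem}\label{L:decay}
For every $\delta>0$ there is $C_\delta$ such that
\[
(1+t)^\alpha\|f(t)\|\le\delta[f]_t+C_\delta\mathcal I\qquad(t\ge0).
\]
\end{lem}

\begin{proof}
Let $A\ge1$, $t\ge4A$ and $r=(A/t)^{1/2}\le1/2$. Averaging \eqref{ED} with $b=t$
over $a\in[t/2,t]$ gives
\begin{equation}\label{avg}
\|f(t)\|^2\le\frac Ct\int_{t/2}^t\|f(\tau)\|^2d\tau+Ct^{-2\alpha}\mathcal I^2 .
\end{equation}
In $\|f\|^2=\|Pf\|^2+\|f^\perp\|^2$ we split the first term at $|\xi|=r$ and the
second at $\nu=r^2$. This shows that
\begin{equation}\label{split}
\|f\|^2\le r^{-2}\mathcal D+\|\one_{|\xi|\le r}\hat f\|^2
+\|\one_{\nu\le r^2}f^\perp\|^2 .
\end{equation}
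We estimate the three terms for $\tau\in[t/2,t]$. By \eqref{w1} and the
definition of $P$,
\begin{equation}\label{pt}
\|f(\tau,\cdot,v)\|_{L^2_x}+\|f^\perp(\tau,\cdot,v)\|_{L^2_x}
\le Ct^{-\alpha}\br v^{-\beta}[f]_t .
\end{equation}

For the first term, \eqref{ED} on $[t/2,t]$ and \eqref{pt} imply
\[
\frac1{tr^2}\int_{t/2}^t\mathcal D\,d\tau
\le\frac CA\,t^{-2\alpha}\big([f]_t^2+\mathcal I^2\big).
\]
For the second, integrate \eqref{E} with $a=0$ over $|\xi|\le r$, and use
$|\nu^{-1/2}G|_2\le C\|\nu^{-1/2}g\|_{L^2_vL^1_x}$. The result is
\[
\|\one_{|\xi|\le r}\hat f(\tau)\|^2
\le C\mathcal I^2\Big(r^{4\alpha}+r^d\int_0^t(1+t')^{-4\alpha}dt'\Big)
\le C_At^{-2\alpha}\mathcal I^2 .
\]
Here the time integral is bounded if $\alpha\ge1/2$, and is at most
$Ct^{1-2\alpha}$ otherwise. In both cases it is at most $Ct^{d/2-2\alpha}$,
since $\alpha\le d/4$ and $d\ge2$. For the third term, \eqref{pt} gives
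\[
\|\one_{\nu\le r^2}f^\perp(\tau)\|^2
\le Ct^{-2\alpha}[f]_t^2\int_{\nu\le A/t}\br v^{-2\beta}dv .
\]

Inserting these bounds in \eqref{avg} and \eqref{split}, we get
\[
(1+t)^{2\alpha}\|f(t)\|^2
\le C\Big(\frac1A+\int_{\nu\le A/t}\br v^{-2\beta}dv\Big)[f]_t^2+C_A\mathcal I^2 .
\]
Since $\nu>0$, the integral tends to zero as $t\to\infty$ for fixed $A$. Choose
$A$, and then $t_0\ge4A$, so that the coefficient of $[f]_t^2$ is at most
$\delta^2$ for $t\ge t_0$. For $t\le t_0$ it suffices to note that
$\|f(t)\|\le C\mathcal I$, by \eqref{ED} with $a=0$.
\end{proof}

\begin{thm}\label{T:lin}
If $Pg=0$, then $\|\mathcal S(f_0,g)\|_X\le C(\|f_0\|_Z+\|g\|_Y)$.
\end{thm}

\begin{proof}
Put $u(t,v)=\|f(t,\cdot,v)\|_{L^2_x}$. Choose $N$ so that the supremum in
\eqref{K2} is at most $1/4$. The kernel $k_N$ is bounded and compactly supported.
So \eqref{w1}, \eqref{w2} and the Cauchy-Schwarz inequality give, for
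$\tau\le T$,
\[
w(\tau,v)\int_{\R^d}|k(v,\eta)|u(\tau,\eta)\,d\eta
\le\nu(v)\Big(\frac14[f]_T+C(1+\tau)^\alpha\|f(\tau)\|\Big).
\]
Take the $L^2_x$ norm of \eqref{mild}, which removes the translations, and
multiply by $w(t,v)$. By \eqref{w1},
\[
w(t,v)e^{-\nu(t-\tau)}\le w(\tau,v)e^{-\nu(t-\tau)/2},\qquad\text{and}\qquad
\int_0^t\nu e^{-\nu(t-\tau)/2}d\tau\le2 .
\]
Consequently
\[
[f]_T\le\|f_0\|_{L^\infty_mL^2_x}+\frac12[f]_T
+C\sup_{\tau\le T}(1+\tau)^\alpha\|f(\tau)\|+2[\nu^{-1}g].
\]
Apply Lemma~\ref{L:decay} with $C\delta\le1/4$. As $[f]_T$ is finite, it can be
absorbed, and we obtain $[f]\le C\mathcal I$. Finally,
$\|\nu^{1/2}\Lambda f\|^2\le C\mathcal D$ and
$\|f(a)\|\le C(1+a)^{-\alpha}[f]$. Letting $b\to\infty$ in \eqref{ED} therefore
gives $\{\nu^{1/2}\Lambda f\}\le C\mathcal I$.
\end{proof}

\section{Solution for the hard and soft potential cases}\label{S:non}

For $E=X,Y,Z$ let $\tilde E$ consist of those $f\in E$ for which
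\[
\|f\|_{\tilde E}=\sum_{j\ge-1}2^{js}\|\Delta_jf\|_E<\infty .
\]
Since $s>0$, this norm dominates that of $E$, and $\tilde X$ is a Banach space.
By \eqref{w1}, $\tn f_{\alpha,\CL\beta}\le C\|f\|_{\tilde X}$.

\begin{lem}\label{L:bil}
One has $\|\Gamma(f,g)\|_{\tilde Y}\le C\|f\|_{\tilde X}\|g\|_{\tilde X}$.
\end{lem}

\begin{proof}
Fix $i,l\ge-1$ and put $n=\min\{i,l\}$. We first claim that dyadic blocks
$u_i,u_l$ of two functions in $L^2(\R^d_x)$ satisfy
\begin{equation}\label{prod}
\|u_iu_l\|_{L^2}\le C2^{nd/2}\|\Lambda^{1/2}u_i\|_{L^2}\|\Lambda^{1/2}u_l\|_{L^2}.
\end{equation}
Suppose $l\le i$. As $d\ge2$, we have $|\xi|^{d/2}\le C2^{ld/2}\Lambda(\xi)$ on
the support of $\hat u_l$. The Sobolev embedding $\dot H^{d/4}\subset L^4$ thus
gives $\|u_l\|_{L^4}\le C2^{ld/4}\|\Lambda^{1/2}u_l\|_{L^2}$, a form of
Ladyzhenskaya's inequality. If $i=-1$, \eqref{prod} follows from H\"older's
inequality. If $i\ge0$, it follows from
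$\|u_i\|_{L^2}\le C\|\Lambda^{1/2}u_i\|_{L^2}$ and
$\|u_l\|_{L^\infty}\le C2^{ld/4}\|u_l\|_{L^4}$.

Now let $F=\Delta_if$ and $G=\Delta_lg$. We show that
\begin{equation}\label{block}
\|\Gamma(F,G)\|_Y\le C2^{nd/2}\|F\|_X\|G\|_X .
\end{equation}
For $p=1,2$, Minkowski's inequality gives
\begin{equation}\label{mink}
\|\Gamma(F,G)\|_{L^p_x}\le
\iint BM_*^{1/2}\big(\|F'_*G'\|_{L^p_x}+\|F_*G\|_{L^p_x}\big)\,d\omega dv_* .
\end{equation}
For $p=2$, each norm on the right is at most $C2^{nd/2}[F][G]/w(t,v)$, by
\eqref{prod}, \eqref{w2}, $\Lambda\le1$ and $w\ge1$. Hence
$[\nu^{-1}\Gamma(F,G)]\le C2^{nd/2}[F][G]$.

Next apply the Cauchy-Schwarz inequality to \eqref{mink}, using
$\iint BM_*\,d\omega dv_*=\nu$, and integrate in $v$. The change of variables
$(v,v_*)\mapsto(v',v'_*)$ preserves $B\,dvdv_*$, so
\begin{equation}\label{cs}
\|\nu^{-1/2}\Gamma(F,G)\|_{L^2_vL^p_x}^2
\le C\int_{\R^{2d}}|v-v_*|^\gamma\|F_*G\|_{L^p_x}^2\,dv_*dv .
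\end{equation}
For $p=1$ we have
$\|F_*G\|_{L^1_x}\le C(1+t)^{-2\alpha}\br{v_*}^{-\beta}\br v^{-\beta}[F][G]$.
With \eqref{conv}, this gives
$\tn{\nu^{-1/2}\Gamma(F,G)}_{2\alpha,L^2_vL^1_x}\le C[F][G]$. For $p=2$,
\eqref{prod} and $\|\Lambda^{1/2}u\|_{L^2}^2\le\|u\|_{L^2}\|\Lambda u\|_{L^2}$
give
\[
\|F_*G\|_{L^2_x}^2\le C2^{nd}[F][G]\,
\big(\br v^{-\beta}\|\Lambda F_*\|_{L^2_x}\big)
\big(\br{v_*}^{-\beta}\|\Lambda G\|_{L^2_x}\big).
\]
Insert this in \eqref{cs}. By the Cauchy-Schwarz inequality and \eqref{conv},
\[
\|\nu^{-1/2}\Gamma(F,G)\|^2
\le C2^{nd}[F][G]\,\|\nu^{1/2}\Lambda F\|\,\|\nu^{1/2}\Lambda G\| .
\]
Integration over $(t,\infty)$ bounds $\{\nu^{-1/2}\Gamma(F,G)\}$ by the right
side of \eqref{block}. This proves \eqref{block}.

The dyadic series of $f$ and $g$ converge absolutely in
$L^\infty_\beta(L^2_x\cap L^\infty_x)$, so
$\Gamma(f,g)=\sum_{i,l}\Gamma(\Delta_if,\Delta_lg)$. The $(i,l)$ term has
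frequencies $|\xi|\le\frac{16}3 2^{\max\{i,l\}}$, and is annihilated by
$\Delta_j$ when $j\ge\max\{i,l\}+3$. The $\Delta_j$ are uniformly bounded on $Y$.
Summing first in $j$, we conclude that
\[
\|\Gamma(f,g)\|_{\tilde Y}
\le C\sum_{i,l}2^{s\max\{i,l\}+\frac d2\min\{i,l\}}
\|\Delta_if\|_X\|\Delta_lg\|_X
\le C\|f\|_{\tilde X}\|g\|_{\tilde X},
\]
because $s\ge d/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\varepsilon_0=\|f_0\|_{\CL m\cap L^2_vL^q_x}\le\varepsilon$. The second term
of $\|\Delta_jf_0\|_Z$ vanishes for $j\ge0$. For $j=-1$, the H\"older and
Hausdorff-Young inequalities give
\[
\|\one_{|\xi|\le r}\hat f_0\|\le Cr^{d(1/q-1/2)}\|f_0\|_{L^2_vL^q_x}
=Cr^{2\alpha}\|f_0\|_{L^2_vL^q_x}.
\]
Thus $\|f_0\|_{\tilde Z}\le C\varepsilon_0$.

Define $\Phi(f)=\mathcal S(f_0,\Gamma(f,f))$ for $f\in\tilde X$. The operators
$\mathcal S$ and $P$ commute with $\Delta_j$, and $P\Gamma(f,f)=0$. We may
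therefore apply Theorem~\ref{T:lin} to each block and sum. With
Lemma~\ref{L:bil}, this gives
\begin{align*}
\|\Phi(f)\|_{\tilde X}&\le C_1\big(\varepsilon_0+\|f\|_{\tilde X}^2\big),\\
\|\Phi(f)-\Phi(g)\|_{\tilde X}
&\le C_1\big(\|f\|_{\tilde X}+\|g\|_{\tilde X}\big)\|f-g\|_{\tilde X}.
\end{align*}
If $8C_1^2\varepsilon\le1$, then $\Phi$ is a contraction of the closed ball of
radius $2C_1\varepsilon_0$ in $\tilde X$. Its fixed point $f$ is a global mild
solution and satisfies \eqref{main}. In particular $|f|\le C\varepsilon$.

Let $\tilde f\in L^\infty(0,T;L^\infty_\beta L^\infty_x)$ be any mild solution
with the same data. The difference $h=\tilde f-f$ solves \eqref{mild} with zero
data and source $\Gamma(h,\tilde f)+\Gamma(f,h)$. Let $y(t)$ be the essential
supremum of $|h|$ on $(0,t)\times\R^{2d}$. By \eqref{K1} and \eqref{ang},
\[
|Kh|+|\Gamma(h,\tilde f)|\le C_{\tilde f}\,y,\qquad\text{while}\qquad
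|\Gamma(f,h)|\le C\varepsilon\nu y .
\]
So \eqref{mild} gives
$y(t)\le C_{\tilde f}\int_0^ty(\tau)\,d\tau+C\varepsilon y(t)$, where $C$ does
not depend on $\tilde f$. Taking $\varepsilon$ so small that
$C\varepsilon\le1/2$, we obtain $y=0$ from Gronwall's lemma. This proves
Theorem~\ref{T:main}, and hence Theorems~\ref{T:hard} and \ref{T:soft}.
\end{proof}

\section{Appendix}

We derive Lemma~\ref{L:coer} by the usual compactness argument. We use the
classical description of the collision invariants (see \cite{CIP,V}): for
$d\ge2$, a locally integrable function $\varphi$ satisfying
$\varphi'+\varphi'_*=\varphi+\varphi_*$ for almost all $(v,v_*,\omega)$ is a
linear combination of $1,v_1,\dots,v_d,|v|^2$.

\begin{proof}[Proof of Lemma \ref{L:coer}]
Let $\mathcal H=L^2(\nu\,dv)$. For $h=M^{1/2}\varphi\in\mathcal H$, the
symmetries of a collision give the standard identity
\begin{equation}\label{dir}
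(Lh,h)=\frac14\iiint BMM_*|\varphi'+\varphi'_*-\varphi-\varphi_*|^2
\,d\omega dv_*dv .
\end{equation}
Thus $\nu^{-1}L$ is bounded, self-adjoint and nonnegative on $\mathcal H$, and
$k$ is symmetric. Since $Lh=Lh^\perp$, the first estimate follows.

The kernel $k-k_N$ is also symmetric. By \eqref{K2} and Schur's test,
$\nu^{-1}K$ is the norm limit on $\mathcal H$ of the Hilbert-Schmidt operators
with kernels $\nu(v)^{-1}k_N(v,\eta)$. It is therefore compact, and
$\nu^{-1}L=I-\nu^{-1}K$ satisfies
$(Lh,h)\ge c\operatorname{dist}_{\mathcal H}(h,\ker L)^2$. As $I-P$ is bounded on
$\mathcal H$ and vanishes on $\mathcal N$, it remains to check that
$\ker L=\mathcal N$.

If $b_0>0$ almost everywhere, this is immediate from \eqref{dir}. In general, let
$Lh=0$, write $v=V+re$ and $v_*=V-re$ with $e\in\Sp$, and put
$\Psi(e)=\varphi(V+re)+\varphi(V-re)$. For almost all $(V,r)$, \eqref{dir} shows
that $\Psi\in L^2(\Sp)$ is fixed by the averaging operator
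\[
\Psi\longmapsto\int_{\Sp}\Psi\big(e-2(e\cdot\omega)\omega\big)\,
\frac{b_0(e\cdot\omega)\,d\omega}{\int b_0(e\cdot\omega')\,d\omega'} .
\]
By the Funk-Hecke formula, its eigenvalue on the spherical harmonics of degree
$n$ is the corresponding average of $p_n(1-2(e\cdot\omega)^2)$, where $p_n$ is
the zonal polynomial with $p_n(1)=1$. For $n\ge1$ we have $p_n<1$ on $[-1,1]$
outside a finite set, so this eigenvalue is less than one. Hence $\Psi$ is
constant, $\varphi$ is a collision invariant, and $h\in\mathcal N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack,
Variational methods for the kinetic Fokker-Planck equation,
\emph{Anal. PDE} \textbf{17} (2024), 1953--2010.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Springer, 2011.

\bibitem{Caf} R. E. Caflisch, The Boltzmann equation with a soft potential. I, II,
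\emph{Comm. Math. Phys.} \textbf{74} (1980), 71--95, 97--109.

\bibitem{CG} K. Carrapatoso and P. Gervais, Non-cutoff Boltzmann equation with
soft potentials in the whole space, arXiv:2212.04315.

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti,
\emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{D} R. Duan, Hypocoercivity of linear degenerately dissipative kinetic
equations, \emph{Nonlinearity} \textbf{24} (2011), 2165--2189.

\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang, Global well-posedness of
the Boltzmann equation with large amplitude initial data,
\emph{Arch. Ration. Mech. Anal.} \textbf{225} (2017), 375--424.

\bibitem{DLL} R. Duan, Z. Li and S. Liu, Global mild solution with polynomial
tail for the Boltzmann equation in the whole space, arXiv:2212.04676.

\bibitem{DLX} R. Duan, S. Liu and J. Xu, Global well-posedness in spatially
critical Besov space for the Boltzmann equation,
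\emph{Arch. Ration. Mech. Anal.} \textbf{220} (2016), 711--745.

\bibitem{DS} R. Duan and S. Sakamoto, Solution to the Boltzmann equation in
velocity-weighted Chemin-Lerner type spaces,
\emph{Kinet. Relat. Models} \textbf{11} (2018), 1301--1331; arXiv:1709.09908.

\bibitem{DYZ} R. Duan, T. Yang and H. Zhao, The Vlasov-Poisson-Boltzmann system
for soft potentials, \emph{Math. Models Methods Appl. Sci.} \textbf{23} (2013),
979--1028.

\bibitem{Guo03} Y. Guo, Classical solutions to the Boltzmann equation for
molecules with an angular cutoff, \emph{Arch. Ration. Mech. Anal.} \textbf{169}
(2003), 305--353.

\bibitem{Guo04} Y. Guo, The Boltzmann equation in the whole space,
\emph{Indiana Univ. Math. J.} \textbf{53} (2004), 1081--1094.

\bibitem{Guo10} Y. Guo, Decay and continuity of the Boltzmann equation in bounded
domains, \emph{Arch. Ration. Mech. Anal.} \textbf{197} (2010), 713--809.

\bibitem{Hau} M. L. J. Hautus, Controllability and observability conditions of
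linear autonomous systems, \emph{Indag. Math.} \textbf{31} (1969), 443--448.

\bibitem{Kaw} S. Kawashima, The Boltzmann equation and thirteen moments,
\emph{Japan J. Appl. Math.} \textbf{7} (1990), 301--320.

\bibitem{LWYZ} Y. Lei, X. Wei, T. Yang and H. Zhao, Optimal time decay of the
Boltzmann equation with cutoff soft potentials in the whole space,
arXiv:2610.32296.

\bibitem{LSX} J. Liu, L.-Y. Shou and J. Xu, The Boltzmann equation in the
homogeneous critical regularity framework, arXiv:2408.13610.

\bibitem{LY} S. Liu and X. Yang, The initial boundary value problem for the
Boltzmann equation with soft potential, \emph{Arch. Ration. Mech. Anal.}
\textbf{223} (2017), 463--541.

\bibitem{MS} Y. Morimoto and S. Sakamoto, Global solutions in the critical Besov
space for the non-cutoff Boltzmann equation, \emph{J. Differential Equations}
\textbf{261} (2016), 4073--4134.

\bibitem{Sch} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes
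equations, \emph{Arch. Ration. Mech. Anal.} \textbf{88} (1985), 209--222.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann equation,
\emph{Hokkaido Math. J.} \textbf{14} (1985), 249--275.

\bibitem{SS} V. Sohinger and R. M. Strain, The Boltzmann equation, Besov spaces,
and optimal time decay rates in $\R^n_x$, \emph{Adv. Math.} \textbf{261} (2014),
274--332.

\bibitem{St} R. M. Strain, Optimal time decay of the non cut-off Boltzmann
equation in the whole space, \emph{Kinet. Relat. Models} \textbf{5} (2012),
583--613.

\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft potentials near
Maxwellian, \emph{Arch. Ration. Mech. Anal.} \textbf{187} (2008), 287--339.

\bibitem{U} S. Ukai, Solutions of the Boltzmann equation, in
\emph{Patterns and Waves}, North-Holland, 1986, 37--96.

\bibitem{UA} S. Ukai and K. Asano, On the Cauchy problem of the Boltzmann equation
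with a soft potential, \emph{Publ. Res. Inst. Math. Sci.} \textbf{18} (1982),
477--519.

\bibitem{UY} S. Ukai and T. Yang, The Boltzmann equation in the space
$L^2\cap L^\infty_\beta$: global and time-periodic solutions,
\emph{Anal. Appl.} \textbf{4} (2006), 263--310.

\bibitem{V} C. Villani, A review of mathematical topics in collisional kinetic
theory, in \emph{Handbook of Mathematical Fluid Dynamics}, Vol. I,
North-Holland, 2002, 71--305.

\end{thebibliography}

\end{document}
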